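\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ab}{{\alpha\beta}}
\newcommand{\ba}{{\beta\alpha}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{How much symmetry do continuum opinion dynamics need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hendrickx and Olshevsky proved that the distribution of opinions in a continuum of agents converges when the interactions are symmetric. We determine exactly how far symmetry can be relaxed, in terms of a bound $K(t,h)$ on the ratio of reciprocal influences at time $t$ and opinion distance $h$. A bound depending only on time forces convergence if and only if $\int_0^\infty\min\{K(t)-1,1\}^3\,dt<\infty$, and a bound depending only on distance does so if and only if $K(h)=1+O(h)$. In particular, the theorem of Hendrickx and Tsitsiklis on cut-balanced systems fails in a continuum for every constant $K>1$. We then prove that it holds, for every $K$ and in every dimension, if the weights between agents with close opinions are bounded below. Almost every agent then travels a finite distance, and finitely many clusters form. The lower bound cannot be replaced by any bounded-confidence kernel that tends to zero with the distance.
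\end{abstract}

\noindent\textbf{Key words.} multiagent systems, opinion dynamics, cut-balance, consensus.

\noindent\textbf{AMS subject classifications.} 93D20, 91D30, 93A14.

\section{Introduction}

In many multi-agent systems, each agent moves toward a weighted average of the others, with weights that change with time and with the state. The connectivity of such a system can rarely be checked in advance. Convergence theorems that need no connectivity are therefore especially useful. They typically assume instead that influence is reciprocal.

For finitely many agents, a very weak form of reciprocity is enough. Hendrickx and Tsitsiklis \cite{HT} proved that every agent converges if the system is \emph{cut-balanced}: the influence that any group receives from the other agents is at most a constant $K$ times the influence that it exerts on them. See \cite{MG,MH} for extensions. Without reciprocity, even the discrete-time Hegselmann--Krause model with unequal radii can fail to converge \cite{ET}.

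Section VII of the extended version of \cite{HT} raises the problem of passing to a continuum of agents, and explains why the finite proof breaks down when $K>1$. Following work on particular models \cite{BHT,CFT}, Hendrickx and Olshevsky \cite{HO} treated general symmetric weights. They proved that the distribution of opinions converges, that individual opinions need not converge, and that almost all of them do if agents with close opinions attract each other with weights bounded below. The nonsymmetric continuum results that we know of concern more structured situations: normalized distance-dependent kernels \cite{JM}, time-independent strongly connected weights \cite{BST}, and time-varying weights with persistent connectivity \cite{BPS}. To our knowledge, the problem raised in \cite{HT} has remained open.

We solve that problem and extend the main theorem of \cite{HO} to its exact range of validity among bounds on the asymmetry that depend on time and distance.

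\subsection{Model description}

Agent $\alpha\in[0,1]$ holds an opinion $x_t(\alpha)\in\R^d$, which evolves by
\begin{equation}\label{main}
\dot x_t(\alpha)=\int_0^1 w_t(\alpha,\beta)\big(x_t(\beta)-x_t(\alpha)\big)\,d\beta .
\end{equation}
The weights are jointly measurable and satisfy $0\le w\le W$ for some constant $W>0$. They may depend on the opinions; along a given solution, we absorb this dependence into $w_t(\alpha,\beta)$. A \emph{solution} is jointly measurable, is bounded on bounded time intervals, and, for each $\alpha$, is absolutely continuous in $t$ and satisfies \eqref{main} for almost all $t$. These assumptions, which are those of \cite{HO}, hold throughout.

A scalar solution stays in every closed interval that contains its initial values \cite[Lemma 2.1]{HO}; this does not require symmetry. Applying this to each coordinate, we see that all opinions stay in a compact convex set $X$ and are Lipschitz in $t$, uniformly in $\alpha$.

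Let $\mu_t$ be the image of Lebesgue measure under $x_t$. The solution \emph{converges in distribution} if there is a probability measure $\mu_\infty$ such that $\int\varphi\,d\mu_t\to\int\varphi\,d\mu_\infty$ for all bounded continuous $\varphi$. We often omit $t$ and write
\[
x_\alpha=x_t(\alpha),\qquad w_\ab=w_t(\alpha,\beta),\qquad h_\ab=|x_\beta-x_\alpha| .
\]
Unless indicated otherwise, $\iint$ is the integral over $(\alpha,\beta)\in[0,1]^2$.

A \emph{ratio bound} is a Borel function $K:[0,\infty)^2\to[1,\infty)$ that is nondecreasing in its second argument. The weights are \emph{$K$-symmetric} if
\[
w_\ab\le K(t,h_\ab)\,w_\ba\qquad\text{for all }t,\alpha,\beta .
\]
They are \emph{$K$-balanced} if, for almost all $t$ and every measurable $S\subset[0,1]$,
\begin{equation}\label{bal}
\iint_{\alpha\in S,\ \beta\notin S}w_\ab\ \le\ \iint_{\alpha\in S,\ \beta\notin S}K(t,h_\ab)\,w_\ba .
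\end{equation}
The first property implies the second. For constant $K$, they are the type-symmetry and cut-balance conditions of \cite{HT}. Our convergence theorems assume the weaker property, and our counterexamples have the stronger one.

\subsection{Particular cases}

\emph{Example 1. Average-preserving weights.} The weights are $1$-balanced whenever $\int w_\ab\,d\beta=\int w_\ba\,d\beta$ for all $\alpha$. This includes the symmetric weights of \cite{HO}.

\smallskip\noindent
\emph{Example 2. Opinion-dependent stubbornness.} Let $w_\ab=\theta_t(x_\alpha)v_\ab$, where $v$ is symmetric and the functions $\theta_t$ are uniformly Lipschitz and bounded away from zero. These weights are $K$-symmetric with $K(t,h)=1+Lh$ for some $L$.

\smallskip\noindent
\emph{Example 3. Bounded confidence with unequal trust.} Let $w_\ab=c_t(\alpha,\beta)\mathbf 1_{h_\ab\le r}$, where $c$ is any measurable function with values in $[\Delta,W]$ and $\Delta>0$. These weights are $K$-symmetric with the constant $K=W/\Delta$.

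\subsection{Main results}

The following condition separates the ratio bounds that force convergence from those that do not.

\begin{definition}
A ratio bound $K$ is \emph{tame} if for every $R>0$ there are $L\ge0$ and a nonnegative $k\in L^3(0,\infty)$ such that, for all $t$ outside a set of finite measure,
\begin{equation}\label{tame}
K(t,h)\le 1+k(t)+Lh\qquad(0\le h\le R).
\end{equation}
\end{definition}

\begin{theorem}\label{thm:dist}
If $K$ is tame and the weights are $K$-balanced, then every solution of \eqref{main} converges in distribution. Moreover, $t\mapsto\int\varphi\,d\mu_t$ has finite total variation for every $\varphi\in C^2(\R^d)$, and
\begin{equation}\label{rates}
\int_0^\infty\!\!\iint w_\ab h_\ab^2\,dt<\infty,\qquad
\int_0^\infty\Big(\int_0^1|\dot x_t(\alpha)|\,d\alpha\Big)^{3/2}dt<\infty .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:sharp}
If a ratio bound $K$ is not tame, there is a scalar solution of \eqref{main} with $K$-symmetric weights whose mean opinion does not converge. In particular, it does not converge in distribution.
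\end{theorem}

The main theorem of \cite{HO} is the convergence statement of Theorem \ref{thm:dist} for $1$-symmetric weights. The exponent $3/2$ in \eqref{rates} cannot be lowered even in that case, because the example in \cite[Section 3]{HO} lets a positive mass of agents move with speed proportional to $(1+t)^{-\gamma}$ for any $\gamma\in(2/3,1]$.

Unwinding the definition of tameness gives two simple criteria.

\begin{corollary}
Let $K$ be a ratio bound, and consider the assertion that every solution with $K$-balanced weights converges in distribution.
\begin{enumerate}
\item If $K=K(t)$, it holds if and only if $\int_0^\infty\min\{K(t)-1,1\}^3\,dt<\infty$.
\item If $K=K(h)$, it holds if and only if $K(h)=1+O(h)$ as $h\to0$.
\end{enumerate}
The same criteria hold for $K$-symmetric weights.
\end{corollary}

Thus the theorem of \cite{HT} fails in a continuum for every constant $K>1$. One may hope to recover it when like-minded agents always attract each other. An attraction that fades at short distances is not enough.

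\begin{theorem}\label{thm:ladder}
Let $K>1$ be a constant, and let $\phi:[0,\infty)\to[0,\infty)$ be continuous and compactly supported, with $\phi(0)=0$. There is a scalar solution of \eqref{main} with $K$-symmetric weights $w_\ab\ge\phi(h_\ab)$ whose mean opinion does not converge. If $\phi\equiv0$, the solution can be chosen periodic.
\end{theorem}

As soon as the attraction does not fade, however, convergence holds in a strong form.

\begin{theorem}\label{thm:length}
Suppose that the weights are $K$-balanced for some constant $K$, and that there are $r,\Delta>0$ such that $w_\ab\ge\Delta$ whenever $h_\ab\le r$. Then every solution of \eqref{main} satisfies
\begin{equation}\label{length}
\int_0^\infty\!\!\iint w_\ab h_\ab\,dt<\infty .
\end{equation}
Consequently, almost every agent has a trajectory of finite length and converges to one of finitely many points, whose mutual distances are at least $r$.
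\end{theorem}

This applies to Example 3 in any dimension. It extends \cite[Theorem 1.3]{HO}, which treats scalar opinions and symmetric weights and does not give finite length. Together, Theorems \ref{thm:ladder} and \ref{thm:length} show that, for constant $K>1$, a continuous compactly supported lower bound $\phi$ forces convergence if and only if $\phi(0)>0$.

For tame $K$, much less attraction is needed. Our last result answers the question at the end of \cite{HO}, on when almost all agents converge, within the class of continuous distance-dependent lower bounds.

\begin{theorem}\label{thm:ae}
Let $K$ be tame and let $\phi:[0,\infty)\to[0,\infty)$ be continuous. The following are equivalent.
\begin{enumerate}
\item In every solution with $K$-balanced weights $w_\ab\ge\phi(h_\ab)$, almost every agent converges.
\item The function $\phi$ does not vanish identically on any interval $[0,\delta]$ with $\delta>0$.
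\end{enumerate}
\end{theorem}

\subsection*{Outline}
Section \ref{sec:dist} proves Theorem \ref{thm:dist}. Section \ref{sec:counter} constructs the examples of Theorems \ref{thm:sharp} and \ref{thm:ladder}. Section \ref{sec:ae} proves Theorems \ref{thm:length} and \ref{thm:ae}, and Section \ref{sec:concl} lists some remaining questions.

\section{Convergence in distribution}\label{sec:dist}

For symmetric weights, every convex function of the opinions is a Lyapunov function \cite{HO}. Here we combine two functionals. The first is a steep convex function, which absorbs the term $Lh$ in \eqref{tame}. The second is the mean absolute difference of opinions, an averaged form of the partial sums of sorted opinions used in \cite{BHT,HT}. An interpolation inequality between their dissipation rates produces the exponent $3$.

We begin with a functional form of \eqref{bal}.

\begin{lemma}\label{lem:cake}
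If \eqref{bal} holds at time $t$, then for every bounded measurable $g:[0,1]\to\R$,
\begin{equation}\label{cake}
\iint w_\ab(g_\beta-g_\alpha)_+\le\iint K(t,h_\ab)\,w_\ab(g_\alpha-g_\beta)_+ .
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{bal} to $S=\{g\le c\}$, integrate over $c\in\R$, and exchange the names of $\alpha$ and $\beta$ on the right.
\end{proof}

For the rest of this section, assume the hypotheses of Theorem \ref{thm:dist}, and take $k$ and $L$ from \eqref{tame} with $R>\diam X$. Call a time \emph{regular} if \eqref{bal} and \eqref{tame} hold there. The other times form a set of finite measure. At a regular time, \eqref{cake} gives
\begin{equation}\label{drift}
\iint w_\ab(g_\beta-g_\alpha)\le\iint w_\ab\,(k+Lh_\ab)(g_\alpha-g_\beta)_+ .
\end{equation}
Put
\[
E_1(t)=\iint w_\ab h_\ab,\qquad E_2(t)=\iint w_\ab h_\ab^2 .
\]
The letter $C$ denotes constants that do not depend on time. All integrands differentiated below are uniformly Lipschitz in $t$, so Fubini's theorem justifies differentiation under the integral for almost all $t$.

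\begin{lemma}\label{lem:exp}
Let $f(x)=e^{\lambda|x|^2}$ with $\lambda=1+L^2/2$, and let $F(t)=\int f\,d\mu_t$. At almost every regular time,
\[
\dot F\le CkE_1-E_2 .
\]
\end{lemma}

\begin{proof}
Let $B(x,y)=f(y)-f(x)-\nabla f(x)\cdot(y-x)$. By \eqref{main} and \eqref{drift},
\[
\dot F=\iint w_\ab\big[f(x_\beta)-f(x_\alpha)-B(x_\alpha,x_\beta)\big]
\le\iint w_\ab\big[(k+Lh_\ab)(f(x_\alpha)-f(x_\beta))_+-B(x_\alpha,x_\beta)\big].
\]
The term containing $k$ is at most $CkE_1$, because $f$ is Lipschitz on $X$.

For the other terms, fix $x,y$ and put $h=|y-x|$, $s=\lambda(|x|^2-|y|^2)$ and $u=(1-e^{-s})_+$. Then
\[
(f(x)-f(y))_+=f(x)u,\qquad B(x,y)=f(x)\big(e^{-s}-1+s+\lambda h^2\big).
\]
We have $e^{-s}-1+s\ge u^2/2$. This is clear for $s\le0$, and for $s>0$ it follows from $s=-\log(1-u)\ge u+u^2/2$. Since $Lhu\le u^2/2+L^2h^2/2$, we obtain
\[
B(x,y)-Lh\,(f(x)-f(y))_+\ge f(x)h^2\ge h^2 .\qedhere
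\]
\end{proof}

Write $x^i$ for the $i$th coordinate of $x$, and let $I^i_\ab$ be the interval with endpoints $x^i_\alpha$ and $x^i_\beta$. Define
\[
\rho_i(s)=\int_0^1\sgn(s-x^i_\gamma)\,d\gamma,\qquad
B^i_\ab=\int_{I^i_\ab}|\rho_i(s)-\rho_i(x^i_\alpha)|\,ds,\qquad
D(t)=\sum_{i=1}^d\iint w_\ab B^i_\ab ,
\]
where $\sgn0=0$.

\begin{lemma}\label{lem:gini}
Let $G(t)=\frac12\sum_i\iint|x^i_\alpha-x^i_\beta|$. At almost every regular time,
\[
\dot G\le d\,(kE_1+LE_2)-D .
\]
\end{lemma}

\begin{proof}
A Lipschitz function $z(t)$ satisfies $\frac d{dt}|z|=\sgn(z)\dot z$ almost everywhere. Hence $\dot G=\sum_i\int\rho_i(x^i_\alpha)\dot x^i_\alpha\,d\alpha$. Let $P_i$ be a primitive of $\rho_i$. Since $\rho_i$ is nondecreasing,
\[
\rho_i(x^i_\alpha)(x^i_\beta-x^i_\alpha)=P_i(x^i_\beta)-P_i(x^i_\alpha)-B^i_\ab .
\]
Multiply by $w_\ab$, integrate, and apply \eqref{drift} to $g_\alpha=P_i(x^i_\alpha)$, noting that $P_i$ is $1$-Lipschitz.
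\end{proof}

The next lemma uses only the upper bound on the weights.

\begin{lemma}\label{lem:interp}
At every time, $E_1\le 2(4dW)^{1/3}(D+E_2)^{2/3}$.
\end{lemma}

\begin{proof}
Fix $\epsilon>0$ and a coordinate $i$, and let $\mu^i$ be the distribution of that coordinate. For $y\ne s$, the quantity $|\rho_i(s)-\rho_i(y)|$ is at least the $\mu^i$-measure of the closed interval between $y$ and $s$. Thus, if $s$ is not an atom of $\mu^i$,
\begin{equation}\label{rank}
\mu^i\{y:|\rho_i(s)-\rho_i(y)|<\epsilon\}\le2\epsilon .
\end{equation}
By considering separately $|I^i_\ab|>\epsilon$ and $|I^i_\ab|\le\epsilon$, we get
\[
|I^i_\ab|\le\frac{|I^i_\ab|^2+B^i_\ab}{\epsilon}
+\int_\R\mathbf 1_{|\rho_i(s)-\rho_i(x^i_\alpha)|<\epsilon}\ \mathbf 1_{|s-x^i_\beta|\le\epsilon}\,ds .
\]
By \eqref{rank}, the integral of the last term over $(\alpha,\beta)$ is at most $2\epsilon\int_\R\mu^i([s-\epsilon,s+\epsilon])\,ds=4\epsilon^2$. Multiplying by $w_\ab$, integrating and summing over $i$ yields
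\[
E_1\le\frac{D+E_2}{\epsilon}+4dW\epsilon^2 .
\]
Take $\epsilon^3=(D+E_2)/(4dW)$, or let $\epsilon\to0$ if $D+E_2=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dist}]
Let $V=G+(dL+1)F\ge0$ and $\mathcal E=D+E_2$. The last three lemmas and Young's inequality give, at almost every regular time,
\[
\dot V\le CkE_1-\mathcal E\le C'k\,\mathcal E^{2/3}-\mathcal E\le C''k^3-\tfrac12\mathcal E .
\]
Both $\dot V$ and $\mathcal E$ are bounded, so the irregular times contribute a finite amount to their integrals. Therefore $\int_0^\infty\mathcal E\,dt<\infty$. It follows that $E_2\in L^1$ and, by Lemma \ref{lem:interp}, that $E_1\in L^{3/2}$. This proves \eqref{rates}. By H\"older's inequality, we also have $kE_1\in L^1$.

Let $\varphi\in C^2(\R^d)$. Taylor's formula and \eqref{drift}, applied to $g_\alpha=\pm\varphi(x_\alpha)$, show that at almost every regular time
\[
\Big|\frac d{dt}\int\varphi\,d\mu_t\Big|
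\le\Big|\iint w_\ab\big(\varphi(x_\beta)-\varphi(x_\alpha)\big)\Big|+C_\varphi E_2
\le C'_\varphi(kE_1+E_2).
\]
The derivative is bounded at the other times, so $\int\varphi\,d\mu_t$ has finite total variation and converges. Such functions $\varphi$ are dense in $C(X)$. The Riesz representation theorem now gives the limit measure $\mu_\infty$.
\end{proof}

\section{Absence of convergence}\label{sec:counter}

\subsection{Proof sketch}

Suppose that agents are spread evenly over an interval and interact at distances of order $\epsilon$. The pull from each side has order $\epsilon^2$. With smoothly varying symmetric weights, the two pulls cancel up to order $\epsilon^3$. The same two scales appear in the example of \cite{HO}. If we now bias the weights by a factor $1+L\epsilon$, we create a drift of order $L\epsilon^3$ in a direction of our choice. For large $L$, the drift moves the distribution back and forth at little cost. This is the idea behind Theorem \ref{thm:sharp}.

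For Theorem \ref{thm:ladder}, we use an infinite ladder of groups, similar to a biased birth-and-death chain. A pull on the lowest group is passed up the ladder and is divided by $K$ at each step, so no group moves. Two such ladders can pull a third cluster back and forth forever. Shrinking the ladders slowly makes the total effect of $\phi$ finite.

\subsection{Proof of Theorem \ref{thm:sharp}}

Fix $R$ for which no choice of $k$ and $L$ satisfies the definition of tameness.

\medskip\noindent\emph{A. Reduction to bounded $K$.}
Suppose first that $\{t:K(t,R)\ge M\}$ has infinite measure for every $M$. We adapt the three-agent example of \cite{HT}. Take three groups of mass $1/3$, with initial opinions $-(R+5)$, $-1$ and $R+5$, and proceed in stages $n=0,1,\dots$. During stage $n$, at the times when $K(t,R)\ge2^n$, the middle group puts weight $1$ on one outer group and receives weight $2^{-n}$ from it. This outer group is the upper one for even $n$ and the lower one for odd $n$. All other weights vanish. The stage ends when the middle opinion reaches $(-1)^n$.

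In stage $n$, an outer group moves by $2\cdot2^{-n}$. The outer groups therefore converge and stay at distance at least $R$ from $[-1,1]$. Hence the weights are $K$-symmetric and each stage ends. The stage lengths are bounded below because speeds are bounded. The mean opinion does not converge.

In the remaining case, there is $M\ge1$ such that $K(t,R)\le M$ outside a set of finite measure. Then $\min\{K,M\}$ is not tame either, so we may assume that $K\le M$.

\medskip\noindent\emph{B. Choice of scales.}
For $L>0$, let $\epsilon_L(t)$ be the largest $\epsilon\in\{2^j:j\in\mathbb Z\}$ such that
\[
K(t,\epsilon)\ge1+L\epsilon,
\]
and let $\epsilon_L(t)=0$ if there is none. This function is measurable, and $1+L\epsilon_L\le M$. Every power of two $h'>\max\{h,\epsilon_L(t)\}$ satisfies $K(t,h)\le K(t,h')<1+Lh'$. Hence $K(t,h)\le1+2L\epsilon_L(t)+2Lh$. Since $K$ is not tame,
\[
\int_0^\infty\epsilon_L(t)^3\,dt=\infty\qquad\text{for every }L>0 .
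\]

Fix a nonzero smooth function $T:\R\to[0,1]$ supported in $(1/4,3/4)$, and $a>0$ with $a\|T'\|_\infty\le1/4$. Let $L_n=2^nL_0$, where $L_0\ge6M$ will be chosen large. Define $0=t_0<t_1<\cdots$ by
\[
\int_{t_n}^{t_{n+1}}L_n\,\epsilon_{L_n}(t)^3\,dt=a .
\]
The integrand is at most $M^3/L_0^2$, so $t_n\to\infty$. For $t\in[t_n,t_{n+1})$, write $L=L_n$, $\epsilon=\epsilon_{L_n}(t)$ and $\sigma=(-1)^n$. Then $\epsilon\le1/6$ and $\int_0^\infty\epsilon^3\,dt=2a/L_0$.

\medskip\noindent\emph{C. Definition of $x$.}
Set
\[
N_t(\alpha,\beta)=\epsilon\,T\Big(\frac{\alpha+\beta}2\Big)\,
\mathbf 1_{2\epsilon\le|\alpha-\beta|\le3\epsilon}\,\big(1+L\epsilon\,\mathbf 1_{\sigma(\beta-\alpha)>0}\big),
\]
\[
v_t(\alpha)=\int_0^1N_t(\alpha,\beta)\sgn(\beta-\alpha)\,d\beta,\qquad
x_t(\alpha)=\alpha+\int_0^tv_s(\alpha)\,ds .
\]
Since $\epsilon\le1/6$, the formula for $N_t$ gives zero when $\alpha\in[0,1]$ and $\beta\notin[0,1]$. Thus
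\[
v_t(\alpha)=\epsilon\int_{2\epsilon}^{3\epsilon}\Big[T(\alpha+\tfrac u2)-T(\alpha-\tfrac u2)+\sigma L\epsilon\,T(\alpha+\tfrac{\sigma u}2)\Big]du
=\sigma L\epsilon^3\,T(\alpha)+e_t(\alpha).
\]
Because $L\epsilon\le M$, the remainder satisfies $\|e_t\|_{C^1}\le C\epsilon^3$, with $C$ depending only on $T$ and $M$. Choose $L_0$ so large that $\int_0^\infty\|e_t\|_{C^1}\,dt\le1/4$. Then
\[
x_t(\alpha)=\alpha+A(t)T(\alpha)+\int_0^te_s(\alpha)\,ds,\qquad A(t)=\int_0^t\sigma L\epsilon^3\,ds .
\]
The function $A$ takes values in $[0,a]$, and $A(t_n)$ alternates between $0$ and $a$. Hence $\partial_\alpha x_t\ge1/2$ at all times, and $\int_0^1x_t(\alpha)\,d\alpha$ does not converge.

\medskip\noindent\emph{D. Interaction weights.}
Let $w_\ab=N_t(\alpha,\beta)/h_\ab$ where $N_t(\alpha,\beta)>0$, and $w_\ab=0$ elsewhere. Since $x_t$ is increasing, $w_\ab(x_\beta-x_\alpha)=N_t(\alpha,\beta)\sgn(\beta-\alpha)$, so $x$ solves \eqref{main}. If $w_\ab>0$, then $h_\ab\ge|\alpha-\beta|/2\ge\epsilon>0$. Therefore $w_\ab\le1+L\epsilon\le M$, and
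\[
\frac{w_\ab}{w_\ba}\le1+L\epsilon\le K(t,\epsilon)\le K(t,h_\ab).
\]
The weights are thus bounded and $K$-symmetric. \qed

\subsection{Proof of Theorem \ref{thm:ladder}}

Let $\phi$ vanish on $[r,\infty)$, where $r>0$, and put $\bar\phi(s)=\max_{[0,s]}\phi$.

\medskip\noindent\emph{A. The width of the ladders.}
There is a Lipschitz function $s:[0,\infty)\to(0,1]$ with
\[
-s\le\dot s\le0,\qquad\int_0^\infty s\,dt=\infty,\qquad\int_0^\infty s\,\bar\phi(s)\,dt<\infty .
\]
Indeed, choose $1\ge s_1>s_2>\cdots>0$ with $\bar\phi(s_n)\le2^{-n}$. Hold $s$ at the value $s_n$ for a time $1/s_n$, then follow $\dot s=-s$ until $s=s_{n+1}$, and repeat. Step $n$ contributes at least $1$ to the first integral and at most $2\cdot2^{-n}$ to the second.

Put $\lambda=\bar\phi(s)-\dot s/s$. This function is bounded, $\lambda\ge\bar\phi(s)$, and $\int_0^\infty\lambda s\,dt<\infty$.

\medskip\noindent\emph{B. Definition of $x$.}
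Let $q=K^{-1/3}$ and $c=q(1-q)^2/3$. Partition the agents into a group $O$ of mass $1/3$ and groups $A_j^+,A_j^-$, $j\ge0$, each of mass $m_j=(1-q)q^j/3$. The \emph{ladders} $A^\pm=\bigcup_jA_j^\pm$ have mass $1/3$ each. Give $A_j^\pm$ the opinion $\pm y_j(t)$, where
\[
y_j=Y-sq^j,\qquad Y(t)=r+2+\frac1{1+q}\int_t^\infty\lambda s\,d\tau .
\]
Give $O$ the opinion $z(t)$ defined by
\[
z(0)=-1,\qquad \dot z=\sigma(1-q)cs ,
\]
where $\sigma(t)\in\{-1,1\}$ starts at $1$ and changes sign whenever $z$ reaches an endpoint of $[-1,1]$. Since $\int s\,dt=\infty$, the mean opinion $z/3$ does not converge. Note that $y_j-|z|\ge r$.

\medskip\noindent\emph{C. Interaction weights.}
The weights are the sum of four families.
\begin{enumerate}
\item Any two agents in the same ladder put weight $3\lambda$ on each other. The mean opinion of $A^+$ is $Y-s/(1+q)$, so this contributes $\lambda s\,(q^j-\frac1{1+q})$ to the velocity of $A_j^+$.

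\item Agents of $O$ and $A_j^\pm$ put weight $3\bar\phi(s)sq^j/(y_j\mp z)$ on each other. This contributes $-\bar\phi(s)sq^j$ to the velocity of $A_j^+$. The effects of the two ladders on $O$ cancel.

\item In the ladder $A^\sigma$ selected by the current sign, agents of $A_j^\sigma$ put weight $1$ on those of $A_{j+1}^\sigma$, and receive weight $q^3=1/K$ from them. For $j\ge1$,
\[
m_{j+1}(y_{j+1}-y_j)=cs\,q^{2j}=q^3m_{j-1}(y_j-y_{j-1}),
\]
so the two pulls on $A_j^\sigma$ cancel. The group $A_0^\sigma$ receives velocity $\sigma cs$.

\item Agents of $O$ and $A_0^\sigma$ put weight $3cs/(y_0-\sigma z)$ on each other. This gives $A_0^\sigma$ velocity $-\sigma cs$, which cancels the contribution of family 3. It gives $O$ velocity $3\sigma cs\,m_0=\dot z$.
\end{enumerate}
The total velocity of $A_j^+$ is $-\dot s\,q^j-\lambda s/(1+q)=\dot y_j$, and that of $A_j^-$ is the opposite. So $x$ solves \eqref{main}.

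The weights are bounded. They are $K$-symmetric because families 1, 2 and 4 are symmetric and family 3 has ratio $K$. Within a ladder, $h_\ab\le s$, so $w_\ab\ge3\lambda\ge\phi(h_\ab)$. For every other pair, $h_\ab=0$ or $h_\ab\ge r$, so $\phi(h_\ab)=0$.

Finally, if $\phi\equiv0$, we may take $s\equiv1$. Then $\lambda=0$, the ladders do not move, and $z$ is periodic. \qed

\section{Convergence for almost all agents}\label{sec:ae}

\subsection{Proof of Theorem \ref{thm:length}}

We do not construct a global Lyapunov function. Instead, we consider the set of points near which agents are pulled by an infinite total amount, and show that it cannot have an outermost point. Near such a point, the agents that matter all attract each other, and we can build a local Lyapunov function.

For a Borel set $U\subset\R^d$, put
\[
\Pi(U)=\int_0^\infty\!\!\iint\mathbf 1_{x_\alpha\in U}\,w_\ab h_\ab\,dt .
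\]
Call a point \emph{quiet} if it has a neighborhood $U$ with $\Pi(U)<\infty$. The set $Z$ of points that are not quiet is a compact subset of $X$. If $Z$ is empty, \eqref{length} follows by compactness. We assume that $Z\ne\varnothing$ and derive a contradiction.

Cut-balance is used only in the following lemma.

\begin{lemma}\label{lem:far}
For every $\zeta>0$, the function
\[
n_\zeta(t)=\iint w_\ab h_\ab\,\mathbf 1_{\max\{\dist(x_\alpha,Z),\,\dist(x_\beta,Z)\}\ge\zeta}
\]
is integrable on $[0,\infty)$.
\end{lemma}

\begin{proof}
The set $U=\{x\in X:\dist(x,Z)\ge\zeta/2\}$ is compact and consists of quiet points, so $\Pi(U)<\infty$. This accounts for the pairs with $x_\alpha\in U$.

The remaining pairs have $x_\alpha\notin U$ and $\dist(x_\beta,Z)\ge\zeta$. Let $g_\alpha=(\dist(x_\alpha,Z)-\zeta/2)_+$. These pairs satisfy $g_\beta-g_\alpha\ge\zeta/2$, and hence $h_\ab\le2\zeta^{-1}\diam(X)\,(g_\beta-g_\alpha)_+$. On the other hand, every pair satisfies $(g_\alpha-g_\beta)_+\le h_\ab\mathbf 1_{x_\alpha\in U}$. By Lemma \ref{lem:cake}, the remaining pairs contribute at most $2K\zeta^{-1}\diam(X)\,\Pi(U)$.
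\end{proof}

We now localize. Fix a point $o\notin X$, and let $p$ be a point of $Z$ farthest from $o$. Put $R=|p-o|$ and $e_0=(p-o)/R$. Noting that $\Delta\le W$, define
\[
b=\frac{r^2}{24R},\qquad q=\frac\Delta{4W}\le\frac14,\qquad\eta=\frac{b\Delta}{24W}\le\frac b2 .
\]
For $z\in Z$, the inequality $|z-o|\le R$ gives $e_0\cdot(z-p)\le-|z-p|^2/(2R)$. This is nonpositive, and it is at most $-3b$ if $|z-p|\ge r/2$. By compactness, there is $\zeta>0$ such that, whenever $\dist(x,Z)\le2\zeta$ and $|e-e_0|\le\zeta$,
\begin{equation}\label{cap}
e\cdot(x-p)\le\eta,\qquad\text{and}\qquad e\cdot(x-p)>-2b\ \Longrightarrow\ |x-p|<r/2 .
\end{equation}

Fix a $C^1$ function $\psi:\R^d\to[0,1]$ that equals $1$ where $\dist(\cdot,Z)\le\zeta$ and vanishes where $\dist(\cdot,Z)\ge2\zeta$. Fix also a vector $e$ with $|e-e_0|\le\zeta$. Write $n=n_\zeta$ and
\[
d\nu(\alpha)=\psi(x_\alpha)\,d\alpha,\qquad y_\alpha=e\cdot(x_\alpha-p),\qquad\mathcal N=\{\alpha:y_\alpha>-2b\}.
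\]
These objects depend on time, and $\nu$ has mass at most $1$. By \eqref{cap}, outside $\nu$-null sets we have
\begin{equation}\label{local}
y_\alpha\le\eta,\qquad\text{and}\qquad w_\ab\ge\Delta\ \text{ for }\alpha,\beta\in\mathcal N .
\end{equation}

For a bounded function $a$ of the agents, let
\[
\mathcal L[a]=\iint a_\alpha\,w_\ab\,(y_\beta-y_\alpha)\,d\nu(\alpha)\,d\nu(\beta).
\]
If $\varphi:\R\to\R$ is Lipschitz and piecewise $C^1$, then for almost all $t$,
\begin{equation}\label{chain}
\Big|\frac d{dt}\int\varphi(y_\alpha)\,d\nu-\mathcal L[\varphi'(y)]\Big|\le C\,n(t).
\end{equation}
Here $C$ depends on $\varphi$ only through bounds for $|\varphi|$ and $|\varphi'|$ on the range of $y$. Indeed, the term containing $\nabla\psi(x_\alpha)$ involves only agents with $\dist(x_\alpha,Z)\ge\zeta$. Replacing $d\beta$ by $d\nu(\beta)$ in \eqref{main} affects only agents with $\dist(x_\beta,Z)\ge\zeta$. At a corner of $\varphi$ we may set $\varphi'=0$, since $\dot y_\alpha=0$ at almost every time at which $y_\alpha$ takes a given value.

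The next lemma is the main step. Its Lyapunov function measures the opinions of the top fraction $q$ of the agents near $p$. We express it by the minimization formula for tail averages of Rockafellar and Uryasev \cite{RU}. It is homogeneous of degree one in $\nu$, which is why no lower bound on the mass near $p$ is needed.

\begin{lemma}\label{lem:top}
The function
\[
Q(t)=\iint\mathbf 1_{y_\alpha>-\eta}\,(y_\beta-y_\alpha)_+\,d\nu(\alpha)\,d\nu(\beta)
\]
is integrable on $[0,\infty)$.
\end{lemma}

\begin{proof}
Let $\chi(y)=\min\{1,(y+2b)_+/b\}$ and $m(t)=\int\chi(y_\alpha)\,d\nu$, so that
\[
\nu\{y>-\eta\}\le m\le\nu(\mathcal N).
\]
For $0<\epsilon\le1$, let $\theta$ be a convex $C^1$ function with $\theta=0$ on $(-\infty,0]$ and $\theta'=1$ on $[\epsilon,\infty)$. Define
\[
J(t,s)=\int\theta(y_\alpha-s)\,d\nu+q\,(s+\eta)\,m(t),\qquad
\Psi(t)=\min_{|s|\le\eta}J(t,s).
\]
The function $\Psi$ is Lipschitz, and $0\le\Psi(t)\le J(t,-\eta)\le2\eta$.

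For almost every $t$, the following hold: $\Psi$ and $m$ are differentiable at $t$, inequality \eqref{chain} holds for $\chi$, and \eqref{main} holds for almost all $\alpha$. Fix such a $t>0$. Since $\theta$ and $\psi$ are $C^1$, dominated convergence shows that \eqref{chain} holds at $t$ for $\varphi=\theta(\cdot-s)$, for every $s$. Let $s$ be a minimizer at time $t$. The function $J(\cdot,s)-\Psi$ is nonnegative and vanishes at $t$, so its derivative there is zero. With $a_\alpha=\theta'(y_\alpha-s)$, we obtain
\begin{equation}\label{psi}
\dot\Psi\le\mathcal L[a]+q(s+\eta)\,\mathcal L[\chi'(y)]+Cn ,
\end{equation}
where $C$ is independent of $\epsilon$ and $t$.

Put
\[
A=\int a\,d\nu,\qquad H^+=\int(y-s)_+\,d\nu,\qquad H^-=\int_{\mathcal N}(s-y)_+\,d\nu .
\]
We have $\partial_sJ=qm-A$, and $A=0$ if $s=\eta$. Minimality therefore gives
\begin{equation}\label{foc}
A\le qm,\qquad\text{with equality if }s>-\eta .
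\end{equation}

\emph{The first term in \eqref{psi}.} If $a_\alpha>0$, then $y_\alpha>s$. So the pairs with $y_\beta>y_\alpha$ contribute at most
\[
WAH^+\le\tfrac\Delta4\,mH^+
\]
to $\mathcal L[a]$. For the other pairs, \eqref{local} and $0\le a\le1$ give
\begin{align*}
\iint a_\alpha w_\ab(y_\alpha-y_\beta)_+\,d\nu\,d\nu
&\ge\Delta\iint_{\beta\in\mathcal N}a_\alpha(1-a_\beta)(y_\alpha-y_\beta)\,d\nu\,d\nu\\
&=\Delta\int a\,(y-s)\,d\nu\int_{\mathcal N}(1-a)\,d\nu+\Delta A\int_{\mathcal N}(1-a)(s-y)\,d\nu .
\end{align*}
The three integrals on the last line are at least $(H^+-\epsilon)_+$, $m-A\ge\frac34m$, and $H^--\epsilon$, respectively. Hence
\begin{equation}\label{first}
\mathcal L[a]\le-\tfrac\Delta2\,mH^+-\Delta AH^-+2\Delta\epsilon .
\end{equation}

\emph{The second term in \eqref{psi}.} The derivative $\chi'$ equals $1/b$ on $(-2b,-b)$ and vanishes elsewhere. If $y_\alpha$ lies in this interval, then $s-y_\alpha\ge b/2$, so these agents have $\nu$-measure at most $2H^-/b$. They also satisfy
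\[
y_\beta-y_\alpha\le(y_\beta+2b)_+\le3b\,\chi(y_\beta)
\]
for $\nu$-almost every $\beta$. Thus $\mathcal L[\chi'(y)]\le6WmH^-/b$. By \eqref{foc}, $q(s+\eta)m=(s+\eta)A\le2\eta A$. Therefore
\begin{equation}\label{second}
q(s+\eta)\,\mathcal L[\chi'(y)]\le\frac{12W\eta}{b}\,AH^-=\tfrac\Delta2\,AH^- .
\end{equation}

\emph{Comparison with $Q$.} Only pairs with $y_\alpha,y_\beta>-\eta$ contribute to $Q$. Since $(y_\beta-y_\alpha)_+\le(y_\beta-s)_++(s-y_\alpha)_+$,
\[
Q\le mH^++m\int_{y>-\eta}(s-y)_+\,d\nu .
\]
The last term vanishes if $s=-\eta$. Otherwise it is at most $mH^-=AH^-/q$, by \eqref{foc}. In both cases $qQ\le mH^++AH^-$. Combining this with \eqref{psi}, \eqref{first} and \eqref{second} gives
\[
\dot\Psi\le-\tfrac{q\Delta}2\,Q+2\Delta\epsilon+Cn .
\]
Integrate over $[0,T]$. As $Q$ does not depend on $\epsilon$, we may let $\epsilon\to0$ and obtain
\[
\tfrac{q\Delta}2\int_0^TQ\,dt\le2\eta+C\int_0^\infty n\,dt .
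\]
The right side is finite by Lemma \ref{lem:far} and does not depend on $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:length}]
Apply \eqref{chain} to $\varphi(y)=(y+\eta)_+$, and use $u=2u_+-|u|$:
\[
\frac d{dt}\int(y+\eta)_+\,d\nu\le2WQ+Cn-\iint\mathbf 1_{y_\alpha>-\eta}\,w_\ab\,|y_\beta-y_\alpha|\,d\nu\,d\nu .
\]
The differentiated quantity is nonnegative, and $Q$ and $n$ are integrable. So the last double integral is integrable in time. It remains so if $d\nu(\beta)$ is replaced by $d\beta$, since this changes it by at most $Cn$. The point $p$ has a neighborhood $U_e$ on which $\psi=1$ and $e\cdot(x-p)>-\eta$. We have shown that
\[
\int_0^\infty\!\!\iint\mathbf 1_{x_\alpha\in U_e}\,w_\ab\,|e\cdot(x_\beta-x_\alpha)|\,dt<\infty .
\]
This holds for every $e$ with $|e-e_0|\le\zeta$. Choose a basis $e_1,\dots,e_d$ of $\R^d$ among these vectors. Then $h_\ab\le C\sum_i|e_i\cdot(x_\beta-x_\alpha)|$, so $\Pi(\bigcap_iU_{e_i})<\infty$. Thus $p$ is quiet, contradicting $p\in Z$. This proves \eqref{length}.

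By \eqref{main} and \eqref{length}, $\int_0^\infty|\dot x_t(\alpha)|\,dt<\infty$ for almost all $\alpha$. These agents have limits $x_\infty(\alpha)$. Also by \eqref{length}, $\iint h_\ab\mathbf 1_{h_\ab<r}$ tends to zero along some sequence of times tending to infinity. By Fatou's lemma, the pairs with $0<|x_\infty(\alpha)-x_\infty(\beta)|<r$ form a null set. Distinct points in the support of the distribution of $x_\infty$ are therefore at distance at least $r$. This support lies in $X$, so it is finite.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ae}}

Suppose that $\phi=0$ on $[0,\delta]$. By \cite[Theorem 1.2]{HO}, there is a bounded solution with bounded symmetric weights in which a set of agents of positive measure does not converge. Multiplying all opinions by a constant, with $w_t(\alpha,\beta)$ unchanged, preserves \eqref{main}. We may thus assume that all opinions stay in an interval of length $\delta$. Then $w_\ab\ge0=\phi(h_\ab)$, and statement 1 fails.

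Conversely, assume statement 2. We adapt the crossing argument of \cite[Section 4.1]{HO}, using spheres in place of intervals so that the limit measure need not be atomic. Let $\mu_\infty$ be given by Theorem \ref{thm:dist}, and let $\Sigma$ be its support. Choose $h_n\to0$ and $\delta_n,c_n>0$ with $3\delta_n<h_n$ such that
\[
\phi(h)h^2\ge c_n\qquad\text{whenever }|h-h_n|\le3\delta_n .
\]
For $p\in\Sigma$, let $B$ be the open ball of radius $\delta_n$ about $p$, and let $S=\{x:\big||x-p|-h_n\big|\le2\delta_n\}$. Then
\[
\iint w_\ab h_\ab^2\ge c_n\,\mu_t(B)\,\mu_t(S),\qquad\liminf_{t\to\infty}\mu_t(B)\ge\mu_\infty(B)>0 .
\]
By \eqref{rates}, $\int_0^\infty\mu_t(S)\,dt<\infty$, so almost every agent spends a finite total time in $S$. Speeds are bounded, so each visit to the sphere $|x-p|=h_n$ is followed by a stay of fixed length in $S$. Almost every agent therefore avoids this sphere after some time. Outside a single null set of agents, this holds for all $n$ and all $p$ in a countable dense subset $\Sigma_0$ of $\Sigma$.

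Next, $\int\dist(x,\Sigma)\,d\mu_t\to0$. By Fatou's lemma, almost every trajectory has a limit point $p^*\in\Sigma$. Given $n$, choose $p\in\Sigma_0$ with $|p-p^*|<h_n$. The trajectory lies in the open ball of radius $h_n$ about $p$ at arbitrarily late times, and it eventually avoids the boundary of that ball. So it eventually stays inside. Since $h_n\to0$, it converges. \qed

\section{Conclusion}\label{sec:concl}

Reciprocity alone makes a continuum of agents converge in distribution exactly when the ratio bound is tame. An arbitrary constant ratio suffices when the weights between nearby agents are bounded below, and a bounded-confidence attraction that fades at short distances cannot replace this assumption.

Some questions remain. We have not classified the pairs $(K,\phi)$ that force convergence when $K$ is neither tame nor constant. Theorem \ref{thm:ae} covers only lower bounds that depend on distance, and does not characterize all weights for which almost every agent converges. Finally, the normalized weights of \cite{JM} need not be bounded or cut-balanced, and it would be interesting to find a theorem that contains both that case and Theorem \ref{thm:length}.

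\end{document}
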